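\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\rr}{\ensuremath{\mathit{REV}}\xspace}
\newcommand{\srr}{\ensuremath{\mathit{S}}--\ensuremath{\mathit{REV}}\xspace}
\newcommand{\ms}{\mathit{ms}}

\begin{document}

\title{Efficiency, Fairness, and Incentives in Healthcare Rationing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scarce medical units are often divided among categories that rank patients in different ways. Aziz and Brandl showed that their Reverse Rejecting rule serves as many eligible patients as possible, respects all priorities, and is strategyproof, weakly non-bossy, and strongly polynomial. We give a simpler proof of this theorem. The rule lexicographically minimizes the set of patients who are served or have justified envy, and both incentive properties follow from one comparison of two minimizers. We also recover the characterization of the rule's outcomes and the extension to unreserved units.

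\par\vskip\baselineskip
\textbf{Keywords:} Reserve systems, strategyproofness, lexicographic optimization.
\end{abstract}

\section{Introduction}

When vaccines or ventilators are in short supply, a health authority may set units aside for several groups, such as medical staff and the elderly. Each group has its own criterion for ranking patients, and a patient may belong to more than one. The authority wants to use as many units as it can and to honor every ranking. It also wants no patient to gain by concealing that she qualifies.

\citet{AB21} showed that their Reverse Rejecting (\rr) rule meets all of these demands. The rule goes through the patients one by one and deletes vertices and edges from a graph. Most of their proof concerns incentives, and it follows the truthful run and the manipulated run side by side. This suggests the following question.
\begin{quote}\itshape
Can the properties of the rule be read off from an objective that it optimizes?
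\end{quote}

\paragraph{Contribution}
Call an agent a \emph{claimant} of a matching if she is matched or has justified envy. We observe that the \rr rule lexicographically minimizes the set of claimants over \emph{all} maximum size matchings, whether or not they respect priorities. Suppose an unmatched agent $i$ lowers her priority, and the set of matched agents changes from $S$ to $S'$. Each of the two outcomes is a candidate in the other's minimization problem, which gives
\[
S'\;\le\;S\;\le\;S'\cup\{i\}
\]
in the lexicographic order. Strategyproofness and weak non-bossiness are immediate from this chain.

We obtain the theorem of Aziz and Brandl in full (Theorem~\ref{thm:main}), with weak priorities, arbitrary quotas, arbitrary decreases in priority, and any choice of the final matching. Their other two theorems follow quickly (Theorems~\ref{thm:char} and~\ref{thm:srev}). The only outside tool is the augmenting path algorithm for bipartite matching, which we need just for the running time.

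\section{Related Work}

The model goes back to \citet{PSUY24}. The rules and all three theorems in this paper are due to \citet{AB21}, and their proof is the closest to ours.\footnote{Our statements and our comparison of proofs refer to the arXiv text. There is also a journal version \citep{AB24}, whose proofs we have not checked. We know of no proof of the theorem by other authors.} They prove weak non-bossiness by an induction over the rounds of two runs. Each round needs two implications, and each implication needs a comparison of the edges of two reduced graphs. Strategyproofness is then derived from weak non-bossiness by a further comparison of graphs. The chain above replaces all of these steps. The one induction that remains is the familiar argument that a greedy scan finds a lexicographic optimum, and it concerns a single instance.

Several ingredients are borrowed. Aziz and Brandl remark, after proving their theorem, that the outcome is lexicographically optimal among the maximum size matchings that respect priorities. Section~\ref{sec:issues} explains why we need a larger domain. The exchange step in our proof of respect of priorities is theirs, except that we minimize a sum of ranks where they choose a Pareto optimal matching. Rank-based weights are used for this purpose by \citet{BEK23}, who find a priority-respecting maximum size matching by solving one weighted matching problem. Testing each of two optima against the other's objective is the usual revealed preference argument of mechanism design. Our addition is the objective that makes this argument apply to the \rr rule.

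Later work studies different rules. \citet{Evr23} gives a path independent rule for a model with thresholds. For strict priorities, \citet{AIP25} give a rule that is fair, of maximum size, strategyproof, and fully non-bossy. \citet{DIY26} treat overlapping reserves in markets with several schools.

\section{Model}

An instance $I$ consists of a set $N$ of $n$ agents and a finite set $C$ of categories. Category $c$ comes with a quota $q_c\in\mathbb N$ and a complete and transitive priority ranking $\succsim_c$ of $N\cup\{\emptyset\}$. Agent $j$ is \emph{eligible} for $c$ when $j\succ_c\emptyset$. A strict \emph{baseline ordering} $\succ_\pi$ of the agents is fixed, and we name the agents so that $1\succ_\pi 2\succ_\pi\dots\succ_\pi n$.

A \emph{matching} is a map $\mu\colon N\to C\cup\{\emptyset\}$ that sends at most $q_c$ agents to each category $c$. Agent $j$ is \emph{matched} when $\mu(j)\ne\emptyset$, and the \emph{size} of $\mu$ is the number of matched agents.

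\begin{definition}[Axioms for matchings]
A matching $\mu$ \emph{complies with eligibility requirements} if each matched agent $k$ is eligible for $\mu(k)$. It has \emph{maximum size} if it complies and no larger matching does. An unmatched agent $j$ has \emph{justified envy} towards a matched agent $k$ if $j\succ_{\mu(k)}k$. If nobody has justified envy, $\mu$ \emph{respects priorities}.
\end{definition}

The \emph{reservation graph} $B_I$ joins each agent to the categories for which she is eligible. For a subgraph $G$, let $\ms(G)$ be the largest size of a matching that uses only edges of $G$. We write $M_I$ for the set of maximum size matchings and $m=\ms(B_I)$ for their size.

Let $I'$ differ from $I$ only in its rankings $\succsim'_c$. Agent $i$'s \emph{priority decreases} from $I$ to $I'$ if, for every $c$, the two rankings coincide on $(N\cup\{\emptyset\})\setminus\{i\}$, and whatever is weakly (strictly) above $i$ in $\succsim_c$ is weakly (strictly) above $i$ in $\succsim'_c$. In particular, for all $j,k\in N\cup\{\emptyset\}$,
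\begin{align}
j\succ_c k&\implies j\succ'_c k &&\text{if } j\ne i,\label{eq:keep}\\
j\succ'_c k&\implies j\succ_c k &&\text{if } k\ne i.\label{eq:back}
\end{align}

\begin{definition}[Strategyproofness and weak non-bossiness]
Let $f$ be a rule that selects a matching for each instance. Consider any $I$, $I'$, and $i$ such that $i$ is unmatched in $f(I)$ and her priority decreases from $I$ to $I'$. The rule is \emph{strategyproof} if $i$ is always unmatched in $f(I')$. It is \emph{weakly non-bossy} if $f(I)$ and $f(I')$ always match the same agents among $i+1,\dots,n$.
\end{definition}

For sets of agents, we write $S\le T$ if $\sum_{j\in S}2^j\le\sum_{j\in T}2^j$. This is a linear order that extends inclusion. Of two distinct sets, the greater is the one containing the highest-numbered agent on which they differ.

\section{Issues with Comparing Only Matchings That Respect Priorities}\label{sec:issues}

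One might try to reason about incentives by minimizing the set of matched agents over the members of $M_I$ that respect priorities. The obstacle is that a manipulation can create new candidates. We illustrate this with the instance by which \citet{AB21} show that their rule is not fully non-bossy.

\begin{example}\label{ex}
There are four agents and two categories with one unit each. The eligible agents are ranked $1\succ_{c_1}4\succ_{c_1}2$ and $1\succ_{c_2}3$. Let $(j,k)$ denote the matching that assigns $j$ to $c_1$ and $k$ to $c_2$. The candidates are $(1,3)$ and $(4,1)$, and the first is optimal. If agent $4$ hides her eligibility, then $(2,1)$ becomes a candidate and is the new optimum.
\end{example}

Optimality before the manipulation says nothing about the new outcome, since that outcome was not a candidate. We therefore admit every member of $M_I$ and let justified envy enter the objective.

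\section{The Reverse Rejecting Rule as a Minimizer}

For $R\subseteq N$, obtain $B_I^{-R}$ from $B_I$ by deleting the agents in $R$ and every edge $\{k,c\}$ such that $j\succ_c k$ for some $j\in R$. The \rr rule is the following procedure.
\begin{quote}\itshape
Start with $R=\emptyset$. For $j=n,\dots,1$, put $j$ into $R$ exactly when $\ms(B_I^{-(R\cup\{j\})})=m$. At the end, return any largest matching of $B_I^{-R}$.
\end{quote}
We call each matching that it may return an \emph{outcome}. The set of \emph{claimants} of a matching $\mu$ is
\[
A_I(\mu)=\{j\in N\colon j\text{ is matched, or } j\succ_{\mu(k)}k\text{ for some matched agent }k\}.
\]
Every $\mu\in M_I$ has at least $m$ claimants, with equality exactly when it respects priorities. Moreover, $\mu\in M_I$ is a matching of $B_I^{-R}$ exactly when $A_I(\mu)$ is disjoint from $R$. Both facts restate the definitions.

\begin{lemma}[Objective of the \rr rule]\label{lem}
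The outcomes are precisely the matchings that minimize $A_I$ over $M_I$.
\end{lemma}

\begin{proof}
Let $S$ be the least of the sets $A_I(\mu)$ with $\mu\in M_I$. The rule puts $j$ into $R$ exactly when one of these sets avoids $R\cup\{j\}$. Suppose that $R=\{j+1,\dots,n\}\setminus S$ when $j$'s turn comes, as holds for $j=n$. If $j\notin S$, then $S$ avoids $R\cup\{j\}$, so $j$ enters $R$. If $j\in S$, then any set avoiding $R\cup\{j\}$ is less than $S$, so $j$ does not enter $R$. Hence the rule ends with $R=N\setminus S$. Its outcomes are thus the $\mu\in M_I$ with $A_I(\mu)\subseteq S$, which by minimality means $A_I(\mu)=S$.
\end{proof}

\begin{example}[Claimants]
In Example~\ref{ex}, the maximum size matchings have the following sets of claimants, listed in increasing order.
\[
\begin{array}{c|ccccc}
\mu&(1,3)&(4,1)&(2,1)&(4,3)&(2,3)\\\hline
A_I(\mu)&\{1,3\}&\{1,4\}&\{1,2,4\}&\{1,3,4\}&\{1,2,3,4\}
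\end{array}
\]
By hiding her eligibility, agent $4$ removes herself from the claimants of $(2,1)$, which then comes first. The chain from the introduction reads $\{1,2\}\le\{1,3\}\le\{1,2,4\}$.
\end{example}

\begin{theorem}[Properties of the \rr rule; \citealp{AB21}]\label{thm:main}
However the final matching is chosen, the \rr rule satisfies
\begin{enumerate}[label=(\roman*),nosep]
\item compliance with eligibility requirements,
\item respect of priorities,
\item maximum size,
\item weak non-bossiness, and
\item strategyproofness.
\end{enumerate}
In addition, (vi) an outcome can be found in strongly polynomial time.
\end{theorem}

\begin{proof}
\emph{(i) and (iii).} Outcomes lie in $M_I$ by Lemma~\ref{lem}.

\medskip\noindent
\emph{(ii).} Let the rank of a matched agent be the number of agents strictly above her in her assigned category, and take an outcome $\nu$ with the smallest sum of ranks. Suppose $j$ has justified envy towards $k$, and pass $k$'s unit of $c=\nu(k)$ to $j$. The new matching is in $M_I$ because $j\succ_c k\succ_c\emptyset$. It has no new claimant, because $j$ and everyone above $j$ in $c$ are above $k$. By Lemma~\ref{lem} it is again an outcome, and its sum of ranks is smaller, a contradiction. So $\nu$ has exactly $m$ claimants. All outcomes have the same claimants, so all of them respect priorities.

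\medskip\noindent
\emph{(iv) and (v).} Let $i$'s priority decrease from $I$ to $I'$, and let $\mu$ and $\mu'$ be outcomes for $I$ and $I'$ with $\mu(i)=\emptyset$. By (ii), their sets of matched agents are $S=A_I(\mu)$ and $S'=A_{I'}(\mu')$. The graph $B_{I'}$ arises from $B_I$ by deleting edges at $i$, none of which $\mu$ uses. Hence $\ms(B_{I'})=m$, and both matchings lie in both $M_I$ and $M_{I'}$.

Since $\mu$ does not match $i$, \eqref{eq:back} gives $A_{I'}(\mu)\subseteq S$. Also, \eqref{eq:keep} gives $A_I(\mu')\subseteq S'\cup\{i\}$. Applying Lemma~\ref{lem} to $I'$ and to $I$, we get
\[
S'\;\le\;A_{I'}(\mu)\;\le\;S\;\le\;A_I(\mu')\;\le\;S'\cup\{i\}.
\]
The two ends agree on the leading binary digits $n,\dots,i+1$, so $S$ agrees with them there. This is (iv). If $i$ were in $S'$, the two ends would be equal, and so $i\in S'=S$, contrary to $\mu(i)=\emptyset$. This is (v).

\medskip\noindent
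\emph{(vi).} The rule solves $n+2$ bipartite matching problems with capacities. Each takes at most $n+1$ searches for an augmenting path in a graph with at most $n|C|$ edges. This amounts to $O(n^3|C|)$ operations, whatever the quotas.
\end{proof}

The objective also shows which matchings can arise as the baseline ordering varies.

\begin{theorem}[Outcomes of the \rr rule; \citealp{AB21}]\label{thm:char}
The outcomes of the \rr rule, taken over all baseline orderings, are exactly the members of $M_I$ that respect priorities.
\end{theorem}

\begin{proof}
One inclusion is part of Theorem~\ref{thm:main}. Conversely, if $\mu\in M_I$ respects priorities, order the agents so that $A_I(\mu)=\{1,\dots,m\}$. This is the least set with at least $m$ elements, so $\mu$ is an outcome by Lemma~\ref{lem}.
\end{proof}

\section{Adding Unreserved Units}

For completeness, we derive the extension to unreserved units. The reduction to Theorem~\ref{thm:main} is a condensed form of the one by \citet{AB21}.

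Let $C=C_p\cup\{c_u^1,c_u^2\}$, where the categories in $C_p$ are called \emph{preferential}. Everyone is eligible for the \emph{unreserved} categories $c_u^1$ and $c_u^2$, and both rank the agents by $\succ_\pi$. A decrease in priority therefore affects only $C_p$. Let $m_p$ be the largest number of agents that can be matched to $C_p$ subject to eligibility. A matching of $B_I$ that attains this number is a \emph{maximum beneficiary assignment}.

\subsection{Order Preservation}

The next axiom expresses that $c_u^1$ is filled before the preferential categories and $c_u^2$ after them.

\begin{definition}[Order preservation]
A matching $\mu$ is \emph{order preserving} if, for every matched agent $j$ and every agent $i$ with $i\succ_{\mu(j)}j$, neither of the following holds:
\begin{enumerate}[label=(\alph*),nosep]
\item $\mu(j)=c_u^1$, $\mu(i)\in C_p\cup\{c_u^2\}$, and $j$ is eligible for $\mu(i)$;
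\item $\mu(j)\in C_p\cup\{c_u^1\}$, $\mu(i)=c_u^2$, and $i$ is eligible for $\mu(j)$.
\end{enumerate}
\end{definition}

\subsection{The Smart Reverse Rejecting Rule}

Call $X\subseteq N$ \emph{dispensable} if $|X|\le q_{c_u^1}$ and $m_p$ agents outside $X$ can be matched to $C_p$ subject to eligibility. Subsets of dispensable sets are dispensable. The Smart Reverse Rejecting (\srr) rule has three stages.
\begin{quote}\itshape
First, start with $N_1=\emptyset$ and, for $j=1,\dots,n$, put $j$ into $N_1$ if $N_1\cup\{j\}$ is dispensable. Match $N_1$ to $c_u^1$. Second, run the \rr rule on $N\setminus N_1$ and $C_p$, and let $R$ be the set of agents it leaves unmatched. Third, hand out the units of $c_u^2$ to the members of $R$ in baseline order while units last.
\end{quote}

\begin{theorem}[Properties of the \srr rule; \citealp{AB21}]\label{thm:srev}
The \srr rule satisfies
\begin{enumerate}[label=(\roman*),nosep]
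\item compliance with eligibility requirements,
\item maximum beneficiary assignment,
\item respect of priorities,
\item strategyproofness,
\item weak non-bossiness,
\item order preservation, and
\item polynomial-time computability.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be the matching returned for $I$.

\medskip\noindent
\emph{(i), (ii), and (vii).} These follow from Theorem~\ref{thm:main}, since $N_1$ is dispensable and each test in the first stage is one matching problem.

\medskip\noindent
\emph{(iii) and (vi).} A violation of either axiom involves a matched agent $j$ and an agent $i\notin N_1$ with $i\succ_{\mu(j)}j$. Consider such a pair. If $\mu(j)=c_u^2$, then $i$ is matched, at the latest in the third stage. If $\mu(j)\in C_p$, then $\mu(i)\in C_p$ by Theorem~\ref{thm:main}(ii). If $\mu(j)=c_u^1$, then $i<j$, so $(N_1\setminus\{j\})\cup\{i\}$ contains the set that failed the test at $i$'s turn and is not dispensable. Hence $\mu(i)\in C_p$, and $j$ is not eligible for $\mu(i)$, since she could otherwise take $i$'s place. In none of the three cases does the pair violate either axiom.

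\medskip\noindent
\emph{(iv) and (v).} Let $\mu(i)=\emptyset$ and let $i$'s priority decrease from $I$ to $I'$. As before, $\mu$ is a matching of the subgraph $B_{I'}$ of $B_I$. So $m_p$ is unchanged, $N_1$ stays dispensable, and no further set becomes dispensable. Every test in the first stage thus has the same answer as before, and the second stage is run on the same agents. By Theorem~\ref{thm:main}, the sets $R$ and $R'$ that it leaves unmatched for $I$ and $I'$ agree on $\{i,\dots,n\}$, and both have $n-|N_1|-m_p$ elements. Counting from the end, each $j\ge i$ in $R$ has the same position in $R'$ as in $R$. Hence each agent $j\ge i$ is matched for both instances or for neither.
\end{proof}

\end{document}
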